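\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rem}[Def]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GLp}{\mathrm{GL}^{+}}
\newcommand{\GLtp}{\widetilde{\mathrm{GL}}{}^{+}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Met}{\mathrm{S}_{r,s}}
\newcommand{\so}{\mathfrak{so}_{r,s}}
\DeclareMathOperator{\sk}{skew}
\DeclareMathOperator{\diag}{diag}

\title{A Short Construction of the Universal Spinor Bundle}
\author{Claude}
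\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
M\"uller and Nowaczyk proved that the spinor bundles of all metrics of a given signature on a spin manifold are pullbacks of one natural bundle over the $1$-jets of metrics, together with their connections, metrics and Clifford multiplications. We derive this theorem from a single formula: the universal connection form is the skew-symmetric part of the Levi-Civita connection form. The proof uses no partial connections, no splitting of tangent vectors to the jet bundle and no contact forms. We also show that in indefinite signature the Hermitian metric on the usual spinors has to take values in the time-orientation line bundle.

\medskip
\noindent\textbf{Keywords.} spin geometry, universal spinor bundle, jets of metrics, natural connections

\medskip
\noindent\textbf{Mathematics Subject Classification 2020.} 53C27, 53C05, 58A20, 58A32

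\section{Introduction}

A spinor bundle can be formed only after a metric has been chosen, so spinor fields that belong to different metrics live in different bundles. M\"uller and Nowaczyk \cite{MN} constructed one finite dimensional bundle that contains all of these bundles, with all of their structure. The purpose of this article is to give a short proof of their theorem.

Fix $m=r+s$. Let $I_{r,s}$ be the diagonal matrix with $r$ entries $+1$ followed by $s$ entries $-1$, and set $\langle v,w\rangle:=v^TI_{r,s}w$. Let $\SO_{r,s}$ be the group of all isometries of this form with determinant one. Write $\theta:\GLtp_m\to\GLp_m$ for the usual double cover and put $\Spin_{r,s}:=\theta^{-1}(\SO_{r,s})$. A \emph{spin manifold} is an oriented $m$-manifold $M$ with a principal $\GLtp_m$-bundle $P\to M$ and a $\theta$-equivariant double cover $\Theta:P\to\GLp M$ of its bundle of positive frames. A \emph{spin diffeomorphism} is a pair $(f,F)$, where $f:M_1\to M_2$ is an orientation-preserving diffeomorphism and $F:P_1\to P_2$ is a smooth equivariant map with $\Theta_2\circ F=df\circ\Theta_1$.

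Let $\Met M\to M$ be the bundle of symmetric bilinear forms of signature $(r,s)$, and let $\pi:JM\to M$ be its first jet bundle. From now on, a \emph{metric} on $M$ is a section $g$ of $\Met M$. It determines the bundle $\Spin^gM\subset P$ of all $p$ for which $\Theta(p)$ is $g$-orthonormal. For a fixed spinor module $(\Sigma,\rho)$, it also determines the spinor bundle $\Sigma^gM:=\Spin^gM\times_\rho\Sigma$.

\begin{MainThm}[universal spinor bundle, {\cite[Main Theorem 1]{MN}}]
For every spin manifold $M$ there is a finite dimensional vector bundle $\bar\Sigma M\to JM$ with a connection, a metric and a Clifford multiplication by $\pi^*TM$. These make it a generalized Dirac bundle with the following properties.
\begin{enumerate}
\item For every metric $g$ on $M$ there is a fibrewise bijective morphism $\bar\iota_g$ of generalized Dirac bundles such that the following diagram commutes:
\[
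\begin{CD}
\Sigma^gM @>{\bar\iota_g}>> \bar\Sigma M\\
@VVV @VVV\\
M @>{j^1(g)}>> JM.
\end{CD}
\]
\item The assignment $M\mapsto\bar\Sigma M$ is a functor from spin manifolds and spin diffeomorphisms to generalized Dirac bundles. The morphism assigned to $(f,F)$ covers the map $j^1_xg\mapsto j^1_{f(x)}(f_*g)$ and acts on $\pi^*TM$ by $df$.
\end{enumerate}
\end{MainThm}

The terms used here are defined in Section~\ref{SecDirac}. In \cite{MN} the representation $\rho$ is taken to preserve the metric on $\Sigma$, and under that assumption the statement above is theirs. We also allow $\rho$ to preserve the metric only up to sign. This does not lengthen the proof, and it is needed for the usual spinors when $rs>0$. The second main theorem of \cite{MN} collects applications to the Dirac operator and the Einstein-Dirac-Maxwell equation; we do not treat those here.

The idea is the following. The Levi-Civita connection form $\omega^g$ is defined on all of $P$, not only on $\Spin^gM$, and its value at a point $p$ over $x$ depends only on $j^1_xg$. Therefore
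\[
\bm\omega_{(j^1_xg,\,p)}:=\sk\omega^g_p
\]
is a $1$-form on the space of pairs $(j^1_xg,p)$ with $p\in\Spin^g_xM$. Because we take the skew part, it is a $\Spin_{r,s}$-connection. Along a fixed metric, taking the skew part changes nothing. Since no choices are made, the form is natural.

Section~\ref{SecMain} contains the complete proof. Section~\ref{SecCompl}, which the proof does not use, identifies our connection with the known ones and discusses time orientations.

The spinor bundle over $\Met M$ and its connection along the fibres of $\Met M\to M$ go back to Bourguignon and Gauduchon \cite{BG}; see also \cite{AWW,DV}. The proof in \cite{MN} starts from this partial connection. It splits tangent vectors into vertical and holonomic parts and adds the Levi-Civita derivative in the holonomic directions. The connection axioms, the Dirac bundle identities and naturality then have to be checked for the sum. For the tangent bundle in the Riemannian case, Ferreiro P\'erez and Mu\~noz Masqu\'e \cite{FM} had already constructed the universal connection over $JM$. They evaluate $\omega^g$ on jets, as we do. They then compute the failure of the resulting connection to be metric, correct it by a contact form, and show that the corrected connection reduces to the orthonormal frames. Working on the orthonormal frames from the start makes these three steps unnecessary.

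Projecting a connection form onto a reductive subalgebra is a classical device \cite[Prop.~II.6.4]{KN}. The closest use of it that we know is due to Kelnhofer \cite[Sect.~II]{Kel}. He observes that the skew part of $\omega^g$ is a connection on $\GLp M\to\GLp M/\SO_m$, and he uses it over the infinite dimensional space of Riemannian metrics to study gravitational anomalies. The same projection underlies Sardanashvily's spinor connection induced by a fixed linear connection \cite{Sar}, and the treatment of the Kosmann lift in \cite{GM}. Thus neither the projection nor the resulting connection is new. Our contribution is the observation that this projection, carried out over $JM$, proves the whole theorem in every signature.

\section{The universal spinor bundle}\label{SecMain}

\subsection{Spinor modules and Dirac bundles}\label{SecDirac}

This subsection recalls the definitions and the standard construction of associated bundles.

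\begin{Def}[spinor module]\label{DefModule}
A \emph{spinor module} is a finite dimensional complex representation $\rho:\Spin_{r,s}\to\GL(\Sigma)$ together with a real linear map $\R^m\to\operatorname{End}_\C\Sigma$, written $v\cdot\sigma$, a non-degenerate Hermitian form $h$ on $\Sigma$, and a character $\chi:\Spin_{r,s}\to\{\pm1\}$. We require
\begin{align}
v\cdot w\cdot\sigma+w\cdot v\cdot\sigma&=-2\langle v,w\rangle\sigma, &
h(v\cdot\sigma,\sigma')&=(-1)^{s+1}h(\sigma,v\cdot\sigma'),\label{EqAlg}\\
\rho(a)(v\cdot\sigma)&=(\theta(a)v)\cdot\rho(a)\sigma, &
h(\rho(a)\sigma,\rho(a)\sigma')&=\chi(a)\,h(\sigma,\sigma')\label{EqEquiv}
\end{align}
for all $v,w\in\R^m$, $\sigma,\sigma'\in\Sigma$ and $a\in\Spin_{r,s}$.
\end{Def}

The setting of \cite{MN} is $\chi=1$. In that case the line bundle $L$ below is trivial and can be ignored.

\begin{Def}[generalized Dirac bundle, cf.\ {\cite[Sect.~2.6]{MN}}]
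A \emph{generalized Dirac bundle} over a manifold $N$ consists of
\begin{itemize}
\item a real vector bundle $E\to N$ with a metric of signature $(r,s)$ and a metric connection,
\item a complex vector bundle $S\to N$ with a non-degenerate Hermitian metric and a metric connection,
\item a Clifford multiplication $E\otimes S\to S$ that satisfies \eqref{EqAlg} in each fibre and obeys the rule $\nabla(Y\cdot\psi)=(\nabla Y)\cdot\psi+Y\cdot\nabla\psi$.
\end{itemize}
The metric on $S$ may take values in a flat line bundle $L$ with structure group $\{\pm1\}$. A \emph{morphism} is a smooth map of the bases, covered by linear maps of the bundles $E$, $S$ and $L$ that preserve the metrics, the Clifford multiplications and the connections.
\end{Def}

A \emph{morphism of principal bundles with connection} $(R_1,\alpha_1)\to(R_2,\alpha_2)$ is a smooth equivariant map $\Phi:R_1\to R_2$ with $\Phi^*\alpha_2=\alpha_1$. The bases may have different dimensions.

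\begin{Lem}[associated Dirac bundle]\label{LemAssoc}
Let $(R,\alpha)$ be a principal $\Spin_{r,s}$-bundle with connection. Then
\[
E:=R\times_\theta\R^m,\qquad S:=R\times_\rho\Sigma,\qquad L:=R\times_\chi\C
\]
form a generalized Dirac bundle $\mathcal D(R,\alpha)$. Moreover, $\mathcal D$ is a functor, and the morphisms $\mathcal D(\Phi)$ are fibrewise bijective.
\end{Lem}

\begin{proof}
Define the Clifford multiplication by $[q,v]\cdot[q,\sigma]:=[q,v\cdot\sigma]$, and define the two metrics in the same way from $\langle\,,\rangle$ and $h$. By \eqref{EqEquiv} these definitions do not depend on the choice of $q$ in its fibre, and \eqref{EqAlg} carries over. Along a horizontal curve $q(t)$, the covariant derivative of $[q(t),\sigma(t)]$ is $[q(t),\dot\sigma(t)]$, and likewise in $E$ and $L$. So the compatibility of the connections with the metrics and with the Clifford multiplication is the ordinary product rule. A morphism $\Phi$ acts on all three bundles by $[q,u]\mapsto[\Phi(q),u]$. This is fibrewise bijective, respects compositions and preserves the algebraic structures. It preserves the connections because $\Phi$ maps horizontal curves to horizontal curves.
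\end{proof}

\subsection{Construction of the bundle and its connection}

For $p\in P_x$, let $\kappa(p)$ be the form on $T_xM$ whose matrix in the basis $\Theta(p)$ is $I_{r,s}$. The group $\GLtp_m$ acts transitively on the forms of signature $(r,s)$ on $\R^m$, and the stabilizer of $\langle\,,\rangle$ is $\Spin_{r,s}$. Hence $\kappa:P\to\Met M$ is a principal $\Spin_{r,s}$-bundle. Its pullback to $JM$ is the principal $\Spin_{r,s}$-bundle
\[
Q:=\{(j^1_xg,p)\in JM\times P\mid\kappa(p)=g_x\}\longrightarrow JM,
\]
where the group acts on the second entry.

We identify the Lie algebra of $\GLtp_m$ with $\R^{m\times m}$ via $\theta$. For a metric $g$ on an open set $U\subset M$, let $\omega^g\in\Omega^1(P|_U,\R^{m\times m})$ be the pullback under $\Theta$ of the Levi-Civita connection form on $\GLp U$. We use three textbook facts about it, which hold in every signature; see \cite[Ch.~III, IV]{KN}.
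\begin{itemize}
\item[(a)] The form $\omega^g$ is a connection form on $P|_U$. In a chart, $\omega^g=b^{-1}(db+\Gamma b)$, where $b$ is the matrix of the frame $\Theta(p)$ and $\Gamma=(\Gamma^j_{ik}dx^i)$. The Christoffel symbols $\Gamma^j_{ik}(x)$ are smooth functions of $j^1_xg$.
\item[(b)] Since the Levi-Civita connection is metric, the restriction of $\omega^g$ to the submanifold $\Spin^gU$ takes values in $\so$.
\item[(c)] Since isometries preserve the Levi-Civita connection, $F^*\omega^{f_*g}=\omega^g$ for every spin diffeomorphism $(f,F)$.
\end{itemize}
The restriction in (b) is the spinorial Levi-Civita connection. Thus $\Sigma^gM$, with its usual Dirac structure, is by definition $\mathcal D(\Spin^gM,\omega^g)$.

For $A\in\R^{m\times m}$ put $A^\dagger:=I_{r,s}A^TI_{r,s}$ and $\sk A:=\frac12(A-A^\dagger)$. The map $\sk$ is a projection onto $\so$. It commutes with conjugation by $\SO_{r,s}$, because $\dagger$ reverses products and $B^\dagger=B^{-1}$ for $B\in\SO_{r,s}$.

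\begin{Def}[universal connection form]
For a vector $(\xi,v)\in T(JM)\times TP$ tangent to $Q$ at $(j^1_xg,p)$, set
\begin{equation}\label{EqOmega}
\bm\omega(\xi,v):=\sk\bigl(\omega^g_p(v)\bigr).
\end{equation}
By (a), this does not depend on the local metric $g$ representing the jet, and it defines a smooth $\so$-valued $1$-form on $Q$.
\end{Def}

\begin{Thm}\label{ThmOmega}
The form $\bm\omega$ has the following properties.
\begin{enumerate}
\item It is a connection form on $Q\to JM$.
\item For every metric $g$, the map $i_g:\Spin^gM\to Q$, $p\mapsto(j^1_xg,p)$ for $p\in P_x$, is a morphism $(\Spin^gM,\omega^g)\to(Q,\bm\omega)$.
\item For every spin diffeomorphism $(f,F)$, the map $\hat F(j^1_xg,p):=(j^1_{f(x)}(f_*g),F(p))$ is a morphism $(Q_1,\bm\omega_1)\to(Q_2,\bm\omega_2)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) The group does not move the jet. So the fundamental vector field of $A\in\so$ on $Q$ is $(0,A^*)$, where $A^*$ is its fundamental vector field on $P$, and $\bm\omega(0,A^*)=\sk A=A$. For the same reason, the right action $R_a$ of $a\in\Spin_{r,s}$ satisfies
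\[
(R_a^*\bm\omega)(\xi,v)=\sk\bigl(\theta(a)^{-1}\omega^g(v)\,\theta(a)\bigr)=\theta(a)^{-1}\,\bm\omega(\xi,v)\,\theta(a).
\]

(ii) The map $i_g$ is equivariant. For $v$ tangent to $\Spin^gM$, fact (b) gives
\[
(i_g^*\bm\omega)(v)=\sk\omega^g(v)=\omega^g(v).
\]

(iii) The map $\hat F$ is equivariant. It takes values in $Q_2$ because $df$ sends $g$-orthonormal frames to $f_*g$-orthonormal frames. Fact (c) gives
\[
(\hat F^*\bm\omega_2)(\xi,v)=\sk\omega^{f_*g}(dF\,v)=\sk\omega^g(v)=\bm\omega_1(\xi,v).\qedhere
\]
\end{proof}

\subsection{Universality and naturality}

\begin{proof}[Proof of the Main Theorem]
Take the generalized Dirac bundle $\mathcal D(Q,\bm\omega)$, so that $\bar\Sigma M:=Q\times_\rho\Sigma$. Its real bundle $Q\times_\theta\R^m$ is identified with $\pi^*TM$ by $[(z,p),v]\mapsto(z,\Theta(p)v)$, where a frame is regarded as an isomorphism $\R^m\to T_xM$.

The map $i_g$ covers $j^1(g)$, so $\bar\iota_g:=\mathcal D(i_g)$ proves (i). The assignment $(f,F)\mapsto\hat F$ respects identities and compositions, so $(f,F)\mapsto\mathcal D(\hat F)$ is a functor. The morphism $\mathcal D(\hat F)$ covers the stated map of jets, and it acts on $\pi^*TM$ by $df$ because $\Theta_2\circ F=df\circ\Theta_1$. This proves (ii).
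\end{proof}

\section{Complements}\label{SecCompl}

\subsection{Comparison with the earlier constructions}

\begin{Rem}[the connection of M\"uller and Nowaczyk]
By construction, $\bar\Sigma M$ is the pullback of $P\times_\rho\Sigma\to\Met M$ to $JM$, as in \cite{MN}. The connections agree as well. Let $\phi$ be a section of $P\times_\rho\Sigma$, given by an equivariant function $u:P\to\Sigma$, and let $\bar\phi$ be its pullback. Let $\xi$ be tangent to $JM$ at $j^1_xg$, and write its image in $T(\Met M)$ as $X^v+dg(X)$, with $X^v$ vertical and $X\in T_xM$. In a spin frame $p\in\Spin^g_xM$, the derivative $\nabla_\xi\bar\phi$ is represented by
\[
du(v)+\rho_*\bigl(\sk\omega^g(v)\bigr)u(p),
\]
where $v\in T_pP$ is any lift of $X^v+dg(X)$. Choose $v=v_1+v_2$, where $v_1$ lifts $X^v$ and $v_2$ lifts $dg(X)$. Then $v_1$ is tangent to $P_x$ and $v_2$ is tangent to $\Spin^gM$. On $P_x$ we have $\sk\omega^g=\sk(b^{-1}db)$, which is the form of the Bourguignon-Gauduchon connection $\nabla^{\mathrm{BG}}$. On $\Spin^gM$ we have $\sk\omega^g=\omega^g$. Hence
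\[
\nabla_\xi\bar\phi=\nabla^{\mathrm{BG}}_{X^v}\phi+\nabla^g_X(\phi\circ g),
\]
which is the definition used in \cite[Sect.~2.4]{MN}.
\end{Rem}

\begin{Rem}[the connection of Ferreiro P\'erez and Mu\~noz Masqu\'e]
In a chart, let $y$ and $y_i$ be the matrix-valued functions on $JM$ that record $g$ and $\partial_ig$. Put $\Omega:=b^{-1}(db+\Gamma b)$, and let $\vartheta:=y^{-1}(dy-y_i\,dx^i)$ be the contact form. On $Q$ we have $b^Tyb=I_{r,s}$. Differentiating this and using $y_i\,dx^i=\Gamma^Ty+y\Gamma$ gives $\Omega+\Omega^\dagger=-b^{-1}\vartheta b$. Therefore
\[
\bm\omega=\Omega+\tfrac12\,b^{-1}\vartheta b .
\]
For $s=0$, this is the lift of the universal Levi-Civita connection of \cite{FM}. The projection in \eqref{EqOmega} thus supplies their correction term automatically.
\end{Rem}

\subsection{Time orientations}

Let $\Sigma$ be an irreducible complex module of the Clifford algebra defined by \eqref{EqAlg}, and let $e_1,\dots,e_m$ be the standard basis of $\R^m$. Choose a positive definite Hermitian product $(\,,)$ for which all $e_i$ act unitarily. Then $h(\sigma,\sigma'):=(c\,e_{r+1}\cdots e_m\cdot\sigma,\sigma')$ is Hermitian for a suitable $c\in\{1,i\}$, and it satisfies \eqref{EqAlg}; see \cite{Baum}. For any $h$ satisfying \eqref{EqAlg}, we have
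\begin{equation}\label{EqSign}
h(v\cdot\sigma,v\cdot\sigma')=(-1)^s\langle v,v\rangle\,h(\sigma,\sigma').
\end{equation}

\begin{Rem}[the usual spinor module]
The preimage in $\Spin_{r,s}$ of the identity component of $\SO_{r,s}$ is the familiar group of products of an even number of positive and an even number of negative unit vectors. It acts on $\Sigma$ by Clifford multiplication, and it preserves $h$ by \eqref{EqSign}. In definite signature this is all of $\Spin_{r,s}$, so $\chi=1$.

If $rs>0$, then $\Spin_{r,s}$ is generated by this subgroup and a lift $a$ of
\[
\tau:=\diag(-1,1,\dots,1,-1).
\]
As $\tau$ is a Euclidean rotation by the angle $\pi$, we have $a^2=-1$, and the representation extends by $\rho(a):=i\,e_1e_m$. (The factor $i$ appears because the subgroup $\Spin_{r,s}$ of $\GLtp_m$ differs from the two-component spin group in the real Clifford algebra; cf.\ \cite{Jan}.) By \eqref{EqSign}, $\chi(a)=-1$. So $L$ is the complexified time-orientation line bundle. A time orientation of $g$ trivializes $j^1(g)^*L$, and this recovers the usual $\C$-valued metric on $\Sigma^gM$.
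\end{Rem}

That $h$ is invariant only under a subgroup of index two is classical. It has the following consequence for the Main Theorem: in indefinite signature, no other construction can dispense with $L$.

\begin{Thm}
Let $rs>0$ and $M=\R^m$. Consider a generalized Dirac bundle over $JM$ with $E=\pi^*TM$, whose fibres are irreducible Clifford modules and whose Hermitian metric is $\C$-valued. Then the spin diffeomorphisms of $M$ do not act on it as in part (ii) of the Main Theorem.
\end{Thm}

\begin{proof}
Suppose that they do. The linear map $\tau$ lifts to a spin diffeomorphism of $\R^m$, and it fixes the jet $z$ of $\langle\,,\rangle$ at the origin. Thus it induces an isometry $T$ of the fibre over $z$ with $T(v\cdot\sigma)=(\tau v)\cdot T\sigma$. The map $\tau$ also preserves the metric of $E_z$, so its eigenspaces are orthogonal and non-degenerate. Let $w_1,w_2$ be an orthonormal basis of its $(-1)$-eigenspace. The linear group $\SO_{r,s}$ fixes $z$ and preserves the metric of $E_z$, so this metric is a multiple of $\langle\,,\rangle$. Hence $w_1$ and $w_2$ have squared lengths of opposite sign.

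Clifford multiplication by $w_1w_2$ satisfies the same commutation relation as $T$. By Schur's lemma, $T=c\,w_1w_2$ for some $c\in\C$. Now \eqref{EqSign}, applied in this fibre, gives $h(T\sigma,T\sigma')=-|c|^2h(\sigma,\sigma')$. So $T$ is not an isometry, which is a contradiction.
\end{proof}

\end{document}
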